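\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\Forb}{\operatorname{Forb}}
\newcommand{\str}{\mathbf}

\title{A counting proof of the Ramsey property for hypertournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kone\v cn\'y recently proved that, for $n\ge3$, forbidding any family of
pair-cancelling $n$-hypertournaments and adding free linear orders yields a
Ramsey class with the ordering property. His proof applies the
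Ne\v set\v ril--R\"odl and Hubi\v cka--Ne\v set\v ril theorems.
We give a short proof of the full statement whose only outside ingredient is
the finite Ramsey theorem. The work of both structural theorems is done by one
lemma, proved by the pigeonhole principle. Neither the Hales--Jewett theorem
nor amalgamation is used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
In an \emph{$n$-hypertournament}, any $n$ vertices carry an orientation, which
even permutations preserve and odd permutations reverse. A class of finite
structures is \emph{Ramsey} if it satisfies the analogue of Ramsey's theorem
for colourings of the copies of one member inside another.

Cherlin, Hubi\v cka, Kone\v cn\'y, and Ne\v set\v ril~\cite{CHKN21} found Ramsey
expansions for three of the four $4$-constrained homogeneous
$3$-hypertournaments. The remaining one omits a four-vertex structure
$\str H_4$. Sullivan~\cite{Sul26} obtained continuum many homogeneous examples
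in each arity $n\ge3$ by forbidding \emph{pair-cancelling} hypertournaments, of
which $\str H_4$ is the smallest, and asked about their Ramsey expansions too.
Kone\v cn\'y settled all these cases at once (see Section~\ref{sec:prelim} for
definitions).

\begin{theorem}[{\cite[Theorem~1.1]{Kon26}}]\label{thm:main}
Suppose that $n\ge3$ and that $\K=\Forb(\F)$, where $\F$ is any family of finite
pair-cancelling $n$-hypertournaments. Then the class $\K^<$ of all linearly
ordered members of $\K$ has both the Ramsey property and the ordering property.
\end{theorem}

The proof in~\cite{Kon26}, which is the only one we know of, starts from the
unrestricted Ne\v set\v ril--R\"odl theorem~\cite{NR77,AH78}. It verifies strong
amalgamation and local finiteness by a completion argument and then invokes the
Hubi\v cka--Ne\v set\v ril theorem~\cite{HN19}. That theorem is proved by
iterating the partite construction, which in turn rests on the Hales--Jewett
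theorem.

In this note we derive Theorem~\ref{thm:main} directly from the finite Ramsey
theorem. To find a Ramsey witness for $\str A$ and $\str B$, put a copy of
$\str B$ on \emph{every} $|B|$-element subset of a long linear order. These
copies have the required colouring property, but there are two defects: copies
may disagree where they overlap, and vertices which pairwise lie in common
copies may form a configuration that does not occur in $\str B$.

One operation repairs both (Lemma~\ref{lem:split}). We divide the copies into
two classes, blow up the vertices, and let a Boolean function decide which class
is lifted where. Every Boolean function keeps the two classes apart, and there
are too many such functions for all of them to destroy the colouring property.
The forbidden family plays no part in this construction. It enters only in
Section~\ref{sec:forbidding}, where we orient the remaining $n$-sets.

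\medskip

Our contribution is Section~\ref{sec:systems}. The orientation rule in
Lemma~\ref{lem:reorient} is Kone\v cn\'y's~\cite[Proposition~3.3]{Kon26},
extending Sullivan's rule for one pair~\cite[Proposition~2.5]{Sul26}, and the
ordering property is deduced by the same standard argument as in~\cite{Kon26}.
We include both proofs. The plan of improving a Ramsey object through a sequence
of objects projecting onto it, and of removing obstructions in order of size,
comes from the partite construction~\cite{NR89,HN19}. Labelling vertices in
order to destroy unwanted cliques resembles the conformal covers of Hodkinson
and Otto~\cite{HO03}. The count in Lemma~\ref{lem:split} is of a kind familiar
from simultaneous-message communication complexity (see~\cite{BGKL03}): there
are more Boolean functions of $m$ variables than can be encoded by a bounded
number of Boolean functions of $m-1$ variables. We have not seen the lemma
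itself elsewhere.

\section{Preliminaries}\label{sec:prelim}
All structures are finite, and all substructures are induced. The vertex set of
$\str A$ is $A$, and $[M]$ stands for $\{1,\ldots,M\}$. We fix $n\ge3$.

\subsection{Hypertournaments}
Following~\cite{Kon26}, we describe an \emph{$n$-hypertournament} $\str A$ by
its \emph{orientation map} $\omega_{\str A}$. This map assigns $0$ or $1$ to
each $n$-tuple of distinct vertices, and its value changes whenever two entries
are exchanged. Thus an $n$-set is oriented by choosing the value of any one of
its enumerations, and different $n$-sets can be oriented independently.
Embeddings are injections which preserve these values. The class $\Forb(\F)$
consists of the $n$-hypertournaments into which no member of $\F$ embeds.

\begin{definition}[\cite{Sul26}]
An $n$-hypertournament $\str F$ is \emph{pair-cancelling} if $|F|>n$ and there
are no distinct $u,v\in F$ and linear order $\prec$ on $F\setminus\{u,v\}$ for
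which $\omega_{\str F}(u,v,w_1,\ldots,w_{n-2})$ takes the same value for all
$w_1\prec\cdots\prec w_{n-2}$.
\end{definition}

\subsection{Ramsey classes}
An \emph{ordered} hypertournament carries a linear order as well, and its
embeddings must be increasing. An embedding is then determined by its image, so
we may colour copies instead of embeddings. For ordered $\str A,\str B,\str C$,
write $\str C\longrightarrow(\str B)^{\str A}_r$ if, however the copies of
$\str A$ in $\str C$ are coloured with $r$ colours, some copy of $\str B$ in
$\str C$ has all its copies of $\str A$ of one colour.

The class $\K^<$ is \emph{Ramsey} if it contains such a $\str C$ for all
$\str A,\str B\in\K^<$ and $r\ge2$. It has the \emph{ordering property} if for
each $\str A\in\K$ one can find $\str C\in\K$ such that every ordering of
$\str A$ embeds into every ordering of $\str C$.

The only result we use without proof is the following.

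\begin{theorem}[Ramsey~\cite{Ram30}]\label{thm:ramsey}
Given $a$, $k$ and $r$, every sufficiently large finite set $X$ has the following
property. For each $r$-colouring of the $a$-element subsets of $X$, there is a
$k$-element subset of $X$ whose $a$-element subsets all have the same colour.
\end{theorem}

\section{Ramsey systems}\label{sec:systems}
In this section we fix $r\ge2$ and ordered $n$-hypertournaments $\str A$ and
$\str B$, with $k=|B|\ge1$.

A \emph{system} is a finite linearly ordered set $X$ with a family of
$k$-element subsets, called \emph{blocks}. We regard each block $b$ as a copy of
$\str B$ through the increasing bijection $B\to b$. Different blocks need not
agree on their intersection. The \emph{$\str A$-sets of $b$} are the vertex sets
of the copies of $\str A$ in $b$. The system is \emph{Ramsey} if, for every
$r$-colouring of the subsets of $X$, some block is \emph{monochromatic}, meaning
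that all its $\str A$-sets have the same colour. By Theorem~\ref{thm:ramsey}, a
long linear order with all its $k$-element subsets as blocks is a Ramsey system.

A \emph{face} is a subset of a block. A \emph{clique} is a set all of whose
subsets with at most two elements are faces.

A \emph{cover} of $X$ is a Ramsey system $X'$ together with a nondecreasing
surjection $\pi\colon X'\to X$ which maps every block onto a block. On each
block, $\pi$ is then an increasing bijection, and hence an isomorphism of copies
of $\str B$. In particular, $\pi$ maps faces to faces and is injective on
cliques. A composition of covers is a cover.

\subsection{Separating blocks}
The next definition describes which blocks we are able to pull apart.

\begin{definition}
A \emph{split} of a system $X$ consists of pairwise disjoint nonempty sets
$V_1,\ldots,V_m\subseteq X$, where $m\ge1$, and a map $\tau$ from the blocks to
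$\{0,1\}$, such that
\begin{equation}\label{eq:split}
 \tau(b)=\tau(b')\quad\text{whenever $b$ and $b'$ have a common $\str A$-set
 which meets every $V_i$.}
\end{equation}
Blocks $b,b'$ \emph{touch} if for every $i$ there are $x\in b\cap V_i$ and
$x'\in b'\cap V_i$, possibly equal, such that $\{x,x'\}$ is a face. The split is
\emph{clean} if $\tau(b)=\tau(b')$ whenever $b$ and $b'$ touch.
\end{definition}

The \emph{pull-back} of a split to a cover $\pi\colon X'\to X$ is given by the
sets $\pi^{-1}[V_i]$ and the map $b\mapsto\tau(\pi[b])$. It is again a split,
because $\pi$ maps common $\str A$-sets to common $\str A$-sets. The pull-back
of a clean split is clean, because $\pi$ maps touching blocks to touching
blocks.

\begin{lemma}\label{lem:split}
Every split of a Ramsey system $X$ has a clean pull-back to some cover of $X$.
\end{lemma}
\begin{proof}
Put $M=r2^{|X|}$, order $X\times[M]$ lexicographically, and let $\pi$ be the
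projection onto $X$. For $y\in[M]^m$, define an increasing map
$s_y\colon X\to X\times[M]$ by
\[
 s_y(x)=
 \begin{cases}
  (x,y_i),&x\in V_i,\\
  (x,1),&x\notin V_1\cup\cdots\cup V_m.
 \end{cases}
\]
For each function $f\colon[M]^m\to\{0,1\}$, let $X_f$ be the system on
$X\times[M]$ with blocks
\[
 s_y[b],\qquad\text{where $b$ is a block of $X$, $y\in[M]^m$, and }
 \tau(b)=f(y).
\]
In $X_f$, two vertices of $V_i\times[M]$ which form a face have the same second
coordinate. So if blocks $s_y[b]$ and $s_{y'}[b']$ as above touch with respect
to the sets $V_i\times[M]$, then $y=y'$, and hence $\tau(b)=f(y)=\tau(b')$. It
therefore suffices to show that some $X_f$ is Ramsey.

Suppose instead that every $X_f$ has an $r$-colouring $\chi_f$ with no
monochromatic block. Call a set \emph{thin} if it has the form $s_y[S]$, where
$S\subseteq X$ misses some $V_i$. Such a set does not depend on $y_i$, so there
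are at most $2^{|X|}M^{m-1}=M^m/r$ thin sets. They can be coloured in at most
\[
 r^{M^m/r}<2^{M^m}
\]
ways, and the right-hand side is the number of functions $f$. Hence there are
$f_0\ne f_1$ such that $\chi_{f_0}$ and $\chi_{f_1}$ agree on all thin sets.
Exchanging their names if necessary, fix $y$ with $f_0(y)=0$ and $f_1(y)=1$.

We combine the two colourings into a colouring of the subsets of $X$. If $S$ is
an $\str A$-set of a block $b$ with $\tau(b)=t$, put
\[
 \chi(S)=\chi_{f_t}(s_y[S]).
\]
This does not depend on the choice of $b$: if $S$ meets every $V_i$, then $t$ is
determined by~\eqref{eq:split}, and otherwise $s_y[S]$ is thin. Colour the other
subsets arbitrarily. As $X$ is Ramsey, it has a $\chi$-monochromatic block $b$.
Put $t=\tau(b)$. Since $f_t(y)=t$, the set $s_y[b]$ is a block of $X_{f_t}$, and
it is $\chi_{f_t}$-monochromatic. This contradicts the choice of $\chi_{f_t}$.
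\end{proof}

\subsection{Intersections and cliques}
Each of the two defects described in the introduction gives rise to a split.

\begin{lemma}\label{lem:cover}
Every Ramsey system $X$ has a cover $\pi\colon X'\to X$ such that
\begin{enumerate}[label=(\roman*),nosep]
\item\label{item:agree} any two blocks of $X'$ give the same orientation to each
$n$-set they share, and
\item\label{item:fill} if $Z\subseteq X'$ has at least three vertices and all
its proper subsets are faces, then $\pi[Z]$ is a face of $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The system $X$ has finitely many splits. Take them in turn, each time applying
Lemma~\ref{lem:split} to the pull-back of the split to the cover built so far.
Clean splits stay clean, so we reach a cover $\pi\colon X'\to X$ in which every
split of $X$ has a clean pull-back.

For~\ref{item:agree}, let blocks $c,c'$ of $X'$ share an $n$-set $W$, and write
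$\pi[W]=\{w_1,\ldots,w_n\}$. Put $V_i=\{w_i\}$. For a block $b$ of $X$, let
$\tau(b)$ be the value which $b$ assigns to $(w_1,\ldots,w_n)$ if
$\pi[W]\subseteq b$, and let $\tau(b)=0$ otherwise. This is a split, because two
blocks with a common $\str A$-set $S$ induce the same structure on it, namely
the image of $\str A$ under the increasing bijection $A\to S$. The blocks $c$
and $c'$ touch in the pull-back, so $\tau(\pi[c])=\tau(\pi[c'])$. Thus they
orient $W$ in the same way.

For~\ref{item:fill}, note that $Z$ is a clique, so $\pi$ is injective on it.
Suppose that $U=\pi[Z]$ is not a face. Choose distinct $u',v'\in Z$, with images
$u,v$. Let the sets $V_i$ be the pair $\{u,v\}$ and the singletons of the other
vertices of $U$, and put $\tau(b)=1$ exactly when $u\in b$. No block contains
$U$, so
\begin{equation}\label{eq:sides}
 \tau(b)=0\ \text{ if }\ b\supseteq U\setminus\{u\},
 \qquad
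 \tau(b)=1\ \text{ if }\ b\supseteq U\setminus\{v\}.
\end{equation}
A set meeting every $V_i$ contains $U\setminus\{u\}$ or $U\setminus\{v\}$, so we
have defined a split. Now take blocks $c\supseteq Z\setminus\{u'\}$ and
$c'\supseteq Z\setminus\{v'\}$ of $X'$. They touch in the pull-back, since both
contain $Z\setminus\{u',v'\}$ and the vertices $v'\in c$ and $u'\in c'$ form a
face. But $\tau(\pi[c])=0$ and $\tau(\pi[c'])=1$ by~\eqref{eq:sides}, although
the pull-back is clean. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:cliques}
There is a Ramsey system $X$ and an orientation map on $X$ such that every
clique induces an ordered hypertournament which embeds into $\str B$. In
particular, every block induces a copy of $\str B$.
\end{proposition}
\begin{proof}
Start with any Ramsey system $X_0$ and apply Lemma~\ref{lem:cover} $k$ times,
obtaining covers
\[
 X_0\longleftarrow X_1\longleftarrow\cdots\longleftarrow X_k=X.
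\]
We claim that, for $2\le j\le k+1$, every clique of $X$ with at most $j$
vertices is mapped to a face of $X_{k+2-j}$. For $j=2$ this is the definition of
a clique. Assume the claim for some $j\le k$. Since faces map to faces, we need
only consider a clique with exactly $j+1$ vertices. Its image in $X_{k+2-j}$ has
$j+1\ge3$ vertices, and all proper subsets of this image are faces. By
Lemma~\ref{lem:cover}\ref{item:fill}, its image in $X_{k+1-j}$ is a face, and
the claim follows.

Thus the composition $\pi\colon X\to X_1$ maps every clique with at most $k+1$
vertices injectively into a block. Blocks have only $k$ vertices, so there is no
clique with $k+1$ vertices, and hence no larger one either.

By Lemma~\ref{lem:cover}\ref{item:agree}, some orientation map $\omega_1$ on
$X_1$ extends the orientation maps of all its blocks. Put
$\omega(x_1,\ldots,x_n)=\omega_1(\pi(x_1),\ldots,\pi(x_n))$ whenever
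$\{x_1,\ldots,x_n\}$ is an $n$-element clique of $X$, and orient the other
$n$-sets arbitrarily. Then $\pi$ embeds each clique of $X$ into a block of
$X_1$, which is a copy of $\str B$. The last assertion holds because the blocks
of $X$ are cliques with $k$ vertices.
\end{proof}

\section{Forbidding pair-cancelling hypertournaments}\label{sec:forbidding}
It remains to choose good orientations for the $n$-sets which are not cliques.
We use the rule from~\cite[Proposition~3.3]{Kon26}.

\begin{lemma}\label{lem:reorient}
Let $\str D$ be an ordered $n$-hypertournament and let $G$ be a graph on $D$. By
reorienting only $n$-sets which contain a non-edge of $G$, one can ensure that
the vertices of every pair-cancelling substructure are pairwise adjacent in $G$.
\end{lemma}
\begin{proof}
List the non-edges of $G$ in any order. If an $n$-set contains a non-edge, let
$\{u<v\}$ be the first non-edge it contains, let $w_1<\cdots<w_{n-2}$ be its
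other vertices, and give $(u,v,w_1,\ldots,w_{n-2})$ the value $0$.

Suppose that $Z\subseteq D$ contains a non-edge, and let $\{u<v\}$ be the first
one. It is also the first non-edge of each $n$-subset of $Z$ containing $u$ and
$v$. Hence $(u,v,w_1,\ldots,w_{n-2})$ has value $0$ for all
$w_1<\cdots<w_{n-2}$ in $Z\setminus\{u,v\}$, and the structure on $Z$ is not
pair-cancelling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\str A,\str B\in\K^<$ and $r\ge2$. We may assume that $B$ is nonempty. Take
the system and the orientation map given by Proposition~\ref{prop:cliques},
apply Lemma~\ref{lem:reorient} to the graph of two-element faces, and call the
result $\str C$. The structure on each clique is unchanged. Every
pair-cancelling substructure of $\str C$ is a clique, so it embeds into $\str B$
and cannot be a copy of a member of $\F$. Hence $\str C\in\K^<$.

Given an $r$-colouring of the copies of $\str A$ in $\str C$, extend it
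arbitrarily to all subsets of $C$. The system is Ramsey, so some block is
monochromatic. This block induces a copy of $\str B$, and the copies of $\str A$
inside it are exactly its $\str A$-sets. Thus
$\str C\longrightarrow(\str B)^{\str A}_r$.

\medskip

For the ordering property, let $\str A\in\K$. Place disjoint copies of all
orderings of $\str A$ one after another, orient the remaining $n$-sets
arbitrarily, and join two vertices when they lie in the same copy.
Lemma~\ref{lem:reorient} turns this into some $\str B\in\K^<$ which contains
every ordering of $\str A$. As $n\ge3$, all pairs of vertices induce the same
ordered structure $\str P\in\K^<$. By the first part, choose $\str C\in\K^<$
with $\str C\longrightarrow(\str B)^{\str P}_2$.

Given any linear order $\prec$ on $C$, colour a pair $x<x'$ red if $x\prec x'$
and blue otherwise. On a monochromatic copy of $\str B$, the order $\prec$
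equals $<$ or $>$. The set of orderings of $\str A$ is closed under reversal, so
in both cases this copy, ordered by $\prec$, contains all of them.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
Section~\ref{sec:systems} uses orientations only in
Lemma~\ref{lem:cover}\ref{item:agree} and at the end of the proof of
Proposition~\ref{prop:cliques}, and it adapts to ordered structures
$\str A,\str B$ in any finite relational language. For a relation symbol $R$ and
a tuple $\bar w$, take the split whose sets $V_i$ are the singletons of the
distinct entries of $\bar w$, with $\tau(b)=1$ exactly when $R(\bar w)$ holds in
$b$. These splits make the blocks of $X_1$ agree on all relations. In $X_k$,
discard the vertices lying in no block, pull the relations back on tuples whose
entries form a clique, and add no other tuples.

The resulting structure satisfies $\str C\longrightarrow(\str B)^{\str A}_r$.
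If every two vertices of a substructure of $\str C$ share a tuple of some
relation other than the order, then this substructure is a clique, and so it
embeds into $\str B$. This is the Ne\v set\v ril--R\"odl theorem with forbidden
irreducible substructures. The survey~\cite[Section~2.3]{HK26} lists other
approaches to its unrestricted and binary cases, but reports that all published
proofs of the full theorem use the partite construction.

\end{document}
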